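\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dist}{\mathrm{dist}}
\title{A Short Proof of Lower Bounds on Tree Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tree cover of a metric space is a family of $k$ dominating trees in which every distance is approximated by at least one tree. Chen, Tan, and Xu proved that some $n$-point metrics force stretch $\Omega_k(n^{1/2^{k-1}})$. Chen, Huang, Tan, and Xu later proved the bound $\Omega_k(n^{1/(k-1)^2})$ for $k\ge 3$. Both proofs rest on theorems of Borsuk--Ulam type.

We give one short argument that implies both results. It shows that the ordinary torus grid forces stretch $\Omega(n^{1/(k^2-3k+4)})$ for every $k\ge 2$, and $\Omega(n)$ for $k=1$.

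Each tree unrolls the torus into a tiling of the integer lattice, and a pigeonhole argument finds two neighboring points that all the tilings separate. The only outside result we use is Brouwer's fixed-point theorem.
\end{abstract}

\section{Introduction}

Let $(X,d_X)$ be a metric space with $n$ points. An edge-weighted tree $T$ with vertex set $X$ is \emph{dominating} if $\dist_T(x,y)\ge d_X(x,y)$ for all $x,y\in X$. A \emph{tree cover} of \emph{size} $k$ and \emph{stretch} $\alpha\ge 1$ consists of dominating trees $T_1,\ldots,T_k$ such that
\[
\min_{1\le i\le k}\dist_{T_i}(x,y)\le \alpha\cdot d_X(x,y)\qquad\text{for all }x,y\in X.
\]
Such covers are used in routing \cite{AP92}, network design \cite{GHR06}, and distance oracles \cite{MN07}. The basic question is how small the stretch can be when the size $k$ is a constant.

A single tree needs stretch $\Omega(n)$ on the cycle \cite{RR98}. Bartal, Fandina, and Neiman \cite{BFN22} achieved stretch $\tilde O(n^{1/k})$ with $k$ trees on every metric. Petruschka, Petruschka, and Tzalik \cite{PPT26} recently lowered this to $n^{O(1/k^2)}\log n$, and to $\tilde O(n^{1/4})$ for $k=3$. On the lower bound side, the main results for general $k$ are the following.
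\begin{itemize}
\item Chen, Tan, and Xu \cite{CTX26a} proved the first polynomial bound, $\Omega_k(n^{1/2^{k-1}})$. They glue antipodal boundary points of a lattice ball, triangulate the ball, label its vertices by the parities of interpolated tree paths, and apply Tucker's lemma.
\item Chen, Huang, Tan, and Xu \cite{CHTX26} proved $\Omega_k(n^{1/(k-1)^2})$ for $k\ge 3$. They replace the antipodal map by an action of $\Z_p$, and combine Dold's theorem with results on fractional matchings in intersecting hypergraphs. They also give an easier argument, based on an equivariant Borsuk--Ulam theorem, with exponent $1/(k(p-1))$ for a prime $p>k$.
\end{itemize}

\subsection{Our result}

We give a simpler proof of the theorem of \cite{CTX26a}, and the proof yields a better exponent. Define $d(1)=1$, and $d(k)=k^2-3k+4$ for $k\ge 2$.

\begin{theorem}\label{thm:main}
For all $k,n\ge 1$, there is an $n$-point metric on which every tree cover of size $k$ has stretch at least $\lfloor n^{1/d(k)}\rfloor-1$. In particular, the stretch is at least $\frac13\, n^{1/2^{k-1}}$.
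\end{theorem}

Since $d(k)=(k-1)^2-(k-3)$ for $k\ge 2$, Theorem~\ref{thm:main} also contains the bound of \cite{CHTX26}, and improves it for every $k\ge 4$. The table lists the denominators of the three exponents, so smaller is better.
\begin{center}
\begin{tabular}{l|ccccccc}
$k$ & 1 & 2 & 3 & 4 & 5 & 6 & 7\\ \hline
\cite{CTX26a} & 1 & 2 & 4 & 8 & 16 & 32 & 64\\
\cite{CHTX26} & -- & -- & 4 & 9 & 16 & 25 & 36\\
Theorem~\ref{thm:main} & 1 & 2 & 4 & 8 & 14 & 22 & 32
\end{tabular}
\end{center}

The whole proof consists of the two lemmas in Section~\ref{sec:proof}. It needs no triangulation, no interpolation of tree edges, and no equivariant topology. Its topological input is Lebesgue's covering theorem, which we derive from Brouwer's theorem in one paragraph. As a side result, Section~\ref{sec:ramsey} recovers the known lower bound for Ramsey tree covers in a few more lines.

Several ingredients come from earlier work. The topological approach is due to \cite{CTX26a}, whose overview already considers the torus for $k=2$. Our unrolling of a tree is a form of their tree index and of the winding labels of \cite{CHTX26}, and it goes back to the cycle argument of \cite{RR98}. Putting weights on a small set of points and taking a union bound over the trees is an idea from \cite{CHTX26}. Lebesgue's theorem is applied to Euclidean tree covers in \cite{CTX26b}, through a different, multi-scale reduction. What we add is the cover by \emph{heavy tiles} in Lemma~\ref{lem:pair}, which makes the plain torus work for every $k$.

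\section{Technical Overview}

This section explains the idea. The proof in Section~\ref{sec:proof} does not depend on it.

\subsection*{Case $k=1$: unrolling a cycle}

View the $N$-cycle as the integers modulo $N$. Given a dominating tree, place its root on the integer line, and place each child at a representative nearest to its parent. This selects one integer from each residue class. The translates of the selected set by multiples of $N$ tile $\Z$, so two consecutive integers lie in different tiles. They are neighbors on the cycle, but their selected representatives are at least $N-1$ apart, and hence so are they in the tree.

\subsection*{General $k$: the role of Lebesgue's theorem}

On the $d$-dimensional torus grid, the same procedure turns $k$ trees into $k$ tilings of $\Z^d$. We want two neighbors that are separated in every tiling, so suppose that there are none.

Give the lattice points around $z\in\R^d$ weights that vary continuously with $z$, and fix one such point $v$. The $k$ tiles containing $v$ cover all the others, so one of these tiles carries at least a $1/k$ fraction of the weight. Call a tile \emph{heavy} at $z$ if it carries more than a $1/(k+1)$ fraction. At every $z$, at least one and at most $k^2$ tiles are heavy. The regions where the tiles are heavy therefore form a cover of $\R^d$ by uniformly bounded open sets, with multiplicity at most $k^2$. For $d=k^2$, Lebesgue's theorem forbids this.

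To go from $k^2$ down to $d(k)$, we treat the first tiling separately. If one of its tiles holds all the weight, that tile is heavy. Otherwise we discard the weight in the first tile containing $v$. What remains is covered by only $k-1$ tiles of $v$, so the thresholds can be raised. Numbering the tiles of the first tiling lets us do this discarding continuously in $z$.

\section{Preliminaries: Lebesgue's Covering Theorem}

Throughout, $\|\cdot\|$ is the $\ell_\infty$ norm, and distances and diameters in $\R^d$ refer to it. Brouwer's theorem \cite{Bro11} states that every continuous map from a closed cube in $\R^d$ to itself has a fixed point. We use the following classical consequence \cite{Leb21}, and include its standard proof.

\begin{theorem}[Lebesgue]\label{thm:leb}
Let $d\ge 1$, and let $(U_j)_{j\in J}$ be open sets that cover $\R^d$, each of diameter at most $R<\infty$. Then some point lies in $U_j$ for at least $d+1$ indices $j$.
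\end{theorem}

\begin{proof}
Suppose not. Choose finitely many nonempty members $U_1,\ldots,U_s$ that cover the cube $K=[-R-1,R+1]^d$, and points $p_j\in U_j$. Let $w_j(z)$ be the distance from $z$ to the complement of $U_j$, and define the continuous map
\[
h(z)=\frac{\sum_j w_j(z)\,p_j}{\sum_j w_j(z)}\qquad (z\in K).
\]
Each $h(z)$ is a convex combination of at most $d$ of the points $p_j$, all within distance $R$ of $z$. Thus $\|h(z)-z\|\le R$, and $h(K)$ lies in a finite union of hyperplanes. Pick $q\in[-1,1]^d$ outside this union. The map $z\mapsto q+z-h(z)$ sends $K$ into $K$, so it has a fixed point $z$. Then $h(z)=q$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Construction of the Hard Instance}\label{sec:instance}

Let $d=d(k)$ and $N=\lfloor n^{1/d}\rfloor$. Write $[u]$ for the class of $u\in\R^d$ in the torus $\R^d/N\Z^d$. The torus carries the metric
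\[
d_X([u],[v])=\min_{w\in\Z^d}\|u-v-Nw\|.
\]
Its grid $G=\{[u]:u\in\Z^d\}$ has $N^d\le n$ points. Let $X$ be any $n$-point subset of the torus that contains $G$. The extra points serve only to make $|X|$ exactly $n$.

\subsection{Reduction to Lebesgue's Theorem}

A \emph{tiling} is a partition of $\Z^d$ into sets of uniformly bounded diameter, called \emph{tiles}. Points $u,v\in\Z^d$ are \emph{neighbors} if $\|u-v\|\le 1$. A tiling \emph{separates} two points if they lie in different tiles.

\begin{lemma}\label{lem:unroll}
For every dominating tree $T$ on $X$, there is a tiling such that $\dist_T([u],[v])\ge N-1$ for all neighbors $u,v$ that it separates.
\end{lemma}

\begin{proof}
We choose a representative $f(x)\in\R^d$ of each $x\in X$, going down from a root of $T$. The root gets any representative. A child $y$ of $x$ gets a representative nearest to $f(x)$, so that $\|f(x)-f(y)\|=d_X(x,y)\le\dist_T(x,y)$. Summing along tree paths gives
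\[
\|f(x)-f(y)\|\le \dist_T(x,y)\qquad\text{for all }x,y\in X.
\]
The finite set $f(G)\subset\Z^d$ has exactly one point in each residue class modulo $N$. Hence its translates $f(G)+Nw$, for $w\in\Z^d$, form a tiling. If this tiling separates the neighbors $u,v$, then $u=f([u])+Nw$ and $v=f([v])+Nw'$ with $w\ne w'$. Therefore
\[
\dist_T([u],[v])\ge\|f([u])-f([v])\|\ge N\|w-w'\|-\|u-v\|\ge N-1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pair}
Let $d=d(k)$. For any $k$ tilings $\cP_1,\ldots,\cP_k$ of $\Z^d$, some two neighbors are separated by all of them.
\end{lemma}

\begin{proof}
For $k=1$ this holds because $\Z$ is not a single tile. Let $k\ge 2$, and suppose that every two neighbors share a tile in some $\cP_i$.

Number the tiles of $\cP_1$ by distinct positive integers, and let $t(u)$ be the number of the tile containing $u$. For $z\in\R^d$, define two weights on the points $u\in\Z^d$:
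\[
\mu_z(u)=\max\{0,\,1-\|u-z\|\},\qquad
\nu_z(u)=\mu_z(u)\sum_{v:\ t(v)<t(u)}\mu_z(v).
\]
The weight of a set of lattice points is the sum over its points. These sums are locally finite, so they are continuous in $z$. The support $S_z=\{u\in\Z^d:\|u-z\|<1\}$ of $\mu_z$ is nonempty. Any two of its points are at an integer distance less than $2$, so they are neighbors.

Put $m_i=k-1$ for $2\le i<k$, and $m_k=k$, so that $\sum_{i=2}^k 1/m_i<1$. Call a tile $A$ of $\cP_i$ \emph{heavy at $z$} if
\[
\mu_z(A)>\frac{\mu_z(\Z^d)}{2}\quad\text{when } i=1,
\qquad\qquad
\nu_z(A)>\frac{\nu_z(\Z^d)}{m_i}\quad\text{when } i\ge 2.
\]
Let $U_{i,A}$ be the set of all $z$ at which this holds. These sets are open. Their diameters are uniformly bounded, because every point of $U_{i,A}$ is within distance $1$ of $A$.

\emph{At most $d$ tiles are heavy at $z$.} The tiles of one tiling are disjoint. So $\cP_1$ has at most one heavy tile, and $\cP_i$ has at most $m_i-1$ for $i\ge2$. The total is at most $1+(k-2)^2+(k-1)=d$.

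\emph{At least one tile is heavy at $z$.} Choose $v\in S_z$ with $t(v)$ smallest, and let $A_i$ be the tile of $\cP_i$ containing $v$. If $S_z\subseteq A_1$, then $A_1$ is heavy. Otherwise, by the choice of $v$, the support of $\nu_z$ is the nonempty set $S_z\setminus A_1$. Each point of this set is a neighbor of $v$ outside $A_1$, so it lies in one of $A_2,\ldots,A_k$. Hence
\[
\sum_{i=2}^k\nu_z(A_i)\ \ge\ \nu_z(\Z^d)\ >\ \sum_{i=2}^k\frac{\nu_z(\Z^d)}{m_i},
\]
and one of $A_2,\ldots,A_k$ is heavy.

So the sets $U_{i,A}$ cover $\R^d$, and no point lies in more than $d$ of them. This contradicts Theorem~\ref{thm:leb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T_1,\ldots,T_k$ be a tree cover of $X$ with stretch $\alpha$. Apply Lemma~\ref{lem:unroll} to each tree, and Lemma~\ref{lem:pair} to the resulting tilings. We obtain $u,v\in\Z^d$ with $d_X([u],[v])\le 1$ and $\dist_{T_i}([u],[v])\ge N-1$ for every $i$. Thus $\alpha\ge N-1=\lfloor n^{1/d(k)}\rfloor-1$.

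Since also $\alpha\ge 1$, this gives $\alpha\ge\frac13 n^{1/d(k)}$. Finally, $d(k)\le 2^{k-1}$ by induction: $d(1)=1$, $d(2)=2$, and $2d(k)-d(k+1)=(k-2)(k-3)\ge 0$ for $k\ge 2$.
\end{proof}

\section{Lower Bound for Ramsey Tree Covers}\label{sec:ramsey}

A tree cover is a \emph{Ramsey tree cover} of stretch $\alpha$ if each point $x$ has a \emph{home tree} $T_i$ with $\dist_{T_i}(x,y)\le\alpha\cdot d_X(x,y)$ for all $y\in X$. A lower bound of order $n^{1/k}$ for such covers was proved in \cite{BFN22} by a recursive construction, and in \cite{CTX26a} by a variant of Tucker's lemma. It also follows from the argument above, using only the weight $\mu_z$.

\begin{theorem}
For all $k,n\ge 1$, there is an $n$-point metric on which every Ramsey tree cover of size $k$ has stretch at least $\lfloor n^{1/k}\rfloor-1$.
\end{theorem}

\begin{proof}
Take the metric of Section~\ref{sec:instance} with $d=k$, and suppose that the stretch is less than $N-1$. Lemma~\ref{lem:unroll} holds in every dimension, and gives one tiling for each tree. Now call a tile $A$ of any of these tilings heavy at $z$ if $\mu_z(A)>\mu_z(\Z^d)/2$. At most $k$ tiles are heavy at $z$. Fix $v\in S_z$. The tiling of the home tree of $[v]$ separates $v$ from none of its neighbors, so one of its tiles contains $S_z$ and is heavy. As before, the regions where the tiles are heavy contradict Theorem~\ref{thm:leb}.
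\end{proof}

\end{document}
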